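\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\D{\mathcal{D}}
\def\Li{\operatorname{Li}_2}
\let\eps\varepsilon

\title[The critical length of the Duarte model]{The critical length of the Duarte model up to a polynomial factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bollob\'as, Duminil-Copin, Morris and Smith showed that the critical probability of the Duarte model on the $n\times n$ torus is $(1/8+o(1))(\log\log n)^2/\log n$. We determine it up to an additive error of $O\big((\log\log n)^3/(\log n)^2\big)$. Equivalently, we give an explicit five-term formula for the logarithm of the critical length, which identifies that length up to a factor polynomial in the initial density. The proof enumerates the ways in which an infected vertical interval can be assembled.
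\end{abstract}

\maketitle

\section{Introduction}

The Duarte model~\cite{Duarte} is the basic example of a critical bootstrap percolation model with drift. Bollob\'as, Duminil-Copin, Morris and Smith~\cite{BDMS17} found its sharp threshold, and hence the logarithm of its critical length up to a factor of $1+o(1)$. In this paper we find the critical length itself, up to a polynomial factor.

In the model, a set $A$ of sites of $\Z^2$, or of the torus $\Z_n^2$, is infected initially. A site $(x,y)$ becomes infected, permanently, once at least two of
\[
(x-1,y),\qquad (x,y-1),\qquad (x,y+1)
\]
are infected. We denote this rule by $\D$, write $[A]$ for the set of sites that are ever infected, and say that $A\subset\Z_n^2$ \emph{percolates} if $[A]=\Z_n^2$. Under the measure $\P_p$ the sites belong to $A$ independently, each with probability $p$, and
\[
p_c(\Z_n^2,\D):=\inf\big\{p:\P_p\big([A]=\Z_n^2\big)\ge 1/2\big\}.
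\]
The main theorem of~\cite{BDMS17}, which to our knowledge has not been improved since, is that
\begin{equation}\label{eq:old}
p_c(\Z_n^2,\D)=\Big(\frac18+o(1)\Big)\frac{(\log\log n)^2}{\log n}.
\end{equation}

To state our result, let $\Li(x)=-\int_0^x\log(1-u)\,du/u$ be the dilogarithm, and set
\[
\Lambda(p):=\frac1{4p}\Big(\log\frac1{2p}\Big)^2+\frac{c_1}{p}-\frac{c_2}{p^{1/2}}+\frac{8\sqrt2}{3p^{1/4}}-\frac18\Big(\log\frac1p\Big)^2,
\]
where
\[
c_1:=\frac{5\pi^2}{24}+\Li(-2)-\frac{(\log2)^2}2\approx0.3792,\qquad
c_2:=\frac{5\log(1+\sqrt2)}{\sqrt2}-1\approx2.1161.
\]
The function $\Lambda$ is strictly decreasing near $0$. For large $n$, let $p^*(n)$ be the small solution of $\Lambda(p)=2\log n$.

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[
p_c(\Z_n^2,\D)=p^*(n)+O\bigg(\frac{(\log\log n)^3}{(\log n)^2}\bigg).
\]
Equivalently, $p=p_c(\Z_n^2,\D)$ satisfies $2\log n=\Lambda(p)+O\big(\log(1/p)\big)$.
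\end{theorem}

Thus the critical length at density $p$ is $p^{O(1)}e^{\Lambda(p)/2}$. The proof also shows that the probability of percolation passes from $o(1)$ to $1-o(1)$ within the stated error. The first two terms of $\Lambda$ already give the following explicit refinement of~\eqref{eq:old}.

\begin{cor}\label{cor:main}
Let $u=\log\log n$ and $v=\log(u/2)$. Then
\[
p_c(\Z_n^2,\D)=\frac{(u-2v)^2+8v+4c_1+o(1)}{8\log n}.
\]
\end{cor}

Here is a rough explanation of the formula. An infected vertical interval of height $h$ fails to cross the next column with probability about $e^{-ph}$, and gains two rows there with probability about $2p$. Each pair of rows therefore costs a factor of about $2pe^{ph}$, and the product of these factors gives the first term of $\Lambda$. This approximation fails when $ph=O(1)$ and when $pe^{ph}$ is of order at least $1$, and these two ranges produce $c_1$. The next two terms involve the small intervals that the growing interval absorbs. In particular, the term $p^{-1/4}$ comes from heights of order $p^{-1/2}$, where such mergers occur in a positive proportion of the columns.

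Our proof records every merger in a tree, which we call a \emph{history}. For a subfamily of histories the generating function is algebraic, and it assigns to the $h$th row a cost $\log\tau_h$. We show that these costs determine the probability of reaching the critical height up to a polynomial factor, and that they sum to $\Lambda(p)+O(\log(1/p))$. We do not use~\eqref{eq:old}.

\subsection{Background and motivation}

For the two-neighbour model on $\Z^2$, Aizenman and Lebowitz~\cite{AL} found the order of the critical probability, and Holroyd~\cite{Hol} found the sharp threshold. The order of the second term follows from work of Gravner and Holroyd~\cite{GH} and of Hartarsky and Morris~\cite{HM}. More recently, Hartarsky and Teixeira~\cite{HT} determined the logarithm of the infection time of the Frob\"ose model with an error of $O(p^{-1/3}\log^2(1/p))$, and gave an analogous result for the two-neighbour model.

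These models are balanced, in the terminology of the universality theorem of~\cite{BDMS23}, while the Duarte model is unbalanced. The best understood unbalanced model has been the anisotropic model, in which a site needs three infected neighbours among those at relative positions $(\pm1,0)$, $(\pm2,0)$ and $(0,\pm1)$. Its sharp threshold is due to Duminil-Copin and van Enter~\cite{DE}. Duminil-Copin, van Enter and Hulshof~\cite{DEH} obtained three terms of its critical probability, by finding the logarithm of the critical length with an error of $o(p^{-1}\log(1/p))$. That model has no drift. For the Duarte model, Schonmann~\cite{Sch} showed that the critical probability on $\Z^2$ vanishes, Mountford~\cite{Mount} found its order on the torus, and~\eqref{eq:old} corresponds to an error of $o(p^{-1}\log^2(1/p))$. The error in Theorem~\ref{thm:main} is $O(\log(1/p))$. We know of no other critical model whose critical length has been found explicitly to this precision.

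Several ideas below have earlier sources. Examining the Duarte process one column at a time is not new; see, for instance, Mar\^ech\'e, Martinelli and Toninelli~\cite{MMT}. Histories are relatives of Holroyd's hierarchies~\cite{Hol}, without the coarse-graining. Making growth events disjoint by means of uninfected frames, and summing over them, is an idea used in~\cite{GH,HT}. Following one principal droplet is in the spirit of the locality method of~\cite{HT}, although here we keep the small droplets that it absorbs. We also use two standard devices, exponential tilting and the heavy path of a tree.

Section~\ref{sec:tools} introduces histories and defines $\tau_h$, and Section~\ref{sec:cost} estimates it. The upper bound on $p_c$ is proved in Section~\ref{sec:upper}. For the lower bound we treat small droplets in Section~\ref{sec:small} and large ones in Section~\ref{sec:large}. Section~\ref{sec:open} contains two open problems.

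\section{Droplets, histories, and generating functions}\label{sec:tools}

Throughout, $p$ is sufficiently small. Implicit constants are absolute, $o(1)$ terms tend to zero with $p$ uniformly in all other parameters, and $f\asymp f'$ means $f=\Theta(f')$. We write
\begin{gather*}
L=\log(1/p),\qquad q=-\log(1-p),\qquad \eta=\sqrt p,\qquad \lambda=(1-p)^4,\\
H=\lceil 7L/p\rceil,\qquad \ell=\lceil p^{-3}\rceil,\qquad s(h)=1-e^{-qh},\qquad \xi(h)=\max\{1/h,p\}.
\end{gather*}
Note that $s$ is concave, that $s(h)\le ph$ for $h\ge1$, and that $\xi(h)/2\le p/s(h)\le2\xi(h)$ for all $h>0$. For an interval $I\subset\Z$, let $I^+$ and $I^{++}$ denote $I$ extended at each end by one and by two sites, respectively.

\subsection{Droplets}

Given $A\subset\Z^2$, let $A_x=\{y:(x,y)\in A\}$ and $S_x=\{y:(x,y)\in[A]\}$. In this paper a \emph{droplet} in column $x$ is a maximal interval of $S_x$, and its \emph{height} is its cardinality. Two droplets in the same column are separated by at least two rows. A droplet $J$ in column $x-1$ \emph{survives} if $J^+\cap A_x\ne\emptyset$.

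\begin{lemma}\label{lem:column}
Let $B$ be the union of $A_x$ and the surviving droplets of column $x-1$. Then $S_x=B\cup\{y:y-1,\,y+1\in B\}$. A droplet that does not survive is disjoint from $S_x$.
\end{lemma}

\begin{proof}
Call the right-hand side $S$; clearly $A_x\subset S\subset S_x$. If $J$ is a droplet in column $x-1$ and $J^+$ meets $B$, then $J$ survives, because $J^+$ meets no other droplet of that column. Now let $y\notin S$. A neighbour of $y$ that lies in $S$ must lie in $B$. So $y$ has at most one such neighbour, and it has none if $y\in S_{x-1}$. Hence no site of column $x$ outside $S$ can be the first such site to be infected, and $S=S_x$. Finally, if $J$ meets $S$ then $J^+$ meets $B$.
\end{proof}

\subsection{Histories}

\begin{definition}
A \emph{history} is a non-empty finite word, each letter of which is either a \emph{mark}, $\bullet$ or $\circ$, or a previously constructed history, called a \emph{child}, such that:
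\begin{enumerate}
\item the mark $\circ$ is not the first or last letter, and is never next to another $\circ$;
\item between any two children there are at least two marks.
\end{enumerate}
The \emph{nodes} of a history $T$ are $T$ itself (the \emph{root}) and the nodes of its children. A \emph{leaf} is a node without children. A node is \emph{idle} if its word consists of a single child, and $i(T)$ is the number of idle nodes. The \emph{height} $|T|$ is the total number of marks in all the nodes. A child is \emph{supported} if it is next to a $\bullet$ in the word of its parent. The \emph{weight} $\omega(T)$ is the product, over all nodes, of a factor $p$ for each $\bullet$ and a factor $s(|J|)$ for each unsupported child $J$.
\end{definition}

We \emph{place} $T$ on a vertical segment $\{x\}\times I$ of $|T|$ sites as follows. The letters occupy the rows of $I$ in increasing order, with one row for a mark and $|J|$ rows for a child $J$. Each child is then placed on its own rows in column $x-1$. We identify nodes with their segments, and write $U(T)$ for the union of these. A placed history is \emph{satisfied} by $A$ if every site marked $\bullet$ is in $A$, and $\{x\}\times J$ meets $A$ whenever $\{x-1\}\times J$ is an unsupported child.

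\begin{obs}\label{obs:hist}
A placed history $T$ has at most $|T|$ non-idle nodes, any two of its nodes in the same column are separated by at least two rows, and it is satisfied with probability $\omega(T)$.
\end{obs}

\begin{proof}
Every non-idle node contains a mark. Siblings are separated by condition~(2), and other pairs of nodes inherit the separation from their parents. The requirements for being satisfied concern pairwise disjoint sets of sites.
\end{proof}

Suppose that $A$ has no sites to the left of some column; then neither has $[A]$. We define the \emph{history of a finite droplet} $I$ in column $x$ recursively. Reading $I$ upwards, we write the history of each droplet of column $x-1$ that it contains, and for each other row we write $\bullet$ if the row is in $A_x$ and $\circ$ if not. By Lemma~\ref{lem:column} this is a history, and it is satisfied by $A$.

\subsection{Generating functions}

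A \emph{pattern} is the word of a history with each child replaced by the symbol $\square$. A \emph{wing} is a word $B$, possibly empty, such that $\square B$ is a pattern. A pattern with one distinguished $\square$ is the same thing as an ordered pair of wings, read outwards from that $\square$.

Give weight $pt$ to $\bullet$, weight $t$ to $\circ$, weight $W$ to a supported $\square$ and weight $V$ to an unsupported $\square$. Let $\Phi$ be the total weight of all patterns, and $Y$ that of the patterns beginning with $\bullet$. Let $\alpha$ and $\beta$ be the total weights of the wings beginning with $\circ$ and with $\bullet$, respectively. These are power series in $(t,W,V)$ with non-negative coefficients. Splitting according to the first few letters, we find that $\alpha=tY$ and
\begin{align}
\beta&=pt\big(1+Y+\alpha+tW\beta+tV(1+\alpha)\big),\label{eq:beta}\\
Y&=\beta+ptW(1+\alpha+\beta),\label{eq:Y}\\
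\Phi&=Y+W\beta+V(1+\alpha).\label{eq:Phi}
\end{align}
Indeed, the initial $\bullet$ of a wing is followed by nothing, by $\bullet$, by $\circ\bullet$ or by $\circ\square$, and the initial $\bullet$ of a pattern may also be followed by $\square$.

Substituting $\alpha=tY$, and using~\eqref{eq:beta} for the first term on the right of~\eqref{eq:Y}, we can write these two equations as $(\beta,Y)=\Psi(\beta,Y)$. Here $\Psi$ is an affine map with non-negative coefficients depending on $(t,W,V)$, and it expresses each word in terms of shorter ones. By induction on the length, for any non-negative vector $\mathbf v$,
\begin{equation}\label{eq:super}
\Psi(\mathbf v)\le\mathbf v\quad\Longrightarrow\quad(\beta,Y)\le\Psi(\mathbf v).
\end{equation}

Set $a:=\beta(2+2\alpha+\beta)$ and $b:=\lambda+2\alpha+\alpha^2$. Thus $a$ counts the pairs of wings that support the distinguished $\square$, and $b$ counts the other pairs, with weight $\lambda$ when both wings are empty. By distinguishing a $\square$ or a mark, and cutting the pattern there, we obtain
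\begin{equation}\label{eq:deriv}
\partial_W\Phi=a,\qquad\partial_V\Phi=(1+\alpha)^2\le b/\lambda,\qquad t\,\partial_t\Phi\le\frac{Y^2}{pt}+t\Phi^2.
\end{equation}

A history is \emph{plain} if every child of every node is supported; such a history has no idle nodes. Let $W(t)=\sum\omega(T)t^{|T|}$, summed over plain histories. This is the increasing limit of the iterates of $W\mapsto\Phi(t,W,0)$ started from $0$. We write $\alpha(t)$, $a(t)$, and so on, for the values at $(t,W(t),0)$. For real $h>0$, define
\[
F_h(t)=\sum_{k\ge0}K(h,k)t^k:=a(t)+s(h)b(t).
\]

\begin{lemma}\label{lem:tau}
For each $h>0$ there is a unique $\tau_h>0$ with $F_h(\tau_h)=1$, and $\tau_h$ is decreasing in $h$.
\end{lemma}

\begin{proof}
The function $F_h$ is left-continuous, unbounded, and strictly increasing where finite, and $F_h(0)=\lambda s(h)<1$. It is therefore enough to show that if $F_h(t)<1$, then $F_h$ is finite at some $t'>t$.

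We first check that all our series converge near $(t,W(t),0)$. For $t=0$ this holds because there are at most $3^k$ words of length $k$. For $t>0$, the vector $\mathbf v=(\beta(t),Y(t))$ is finite, and so is $W(t)\le Y(t)/(pt)$. The constant terms of $\Psi$ are positive, so $\Psi(2\mathbf v)<2\mathbf v$ in both coordinates. This persists for nearby parameters, and~\eqref{eq:super} applies.

Since $\partial_W\Phi=a(t)<1$, there are $W'>W(t)$ and $t'>t$ in this neighbourhood with $\Phi(t',W',0)<W'$. Then $W(t')\le W'$, so $F_h(t')$ is finite. The last assertion holds because $F_h$ increases with $h$.
\end{proof}

For all $h,m>0$, the definitions give
\begin{equation}\label{eq:F}
F_h(\tau_m)=1+\big(s(h)-s(m)\big)b(\tau_m).
\end{equation}

\section{The cost of a row}\label{sec:cost}

In this section we approximate $\log\tau_h$ by an explicit function, and then integrate that function. Let $\varphi(r)=r/(1-r^2)$, and define
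\[
P(r):=(r-\eta)(r+2\eta)(2-r^2+\eta r),\qquad G(r):=\log\frac r\eta-\eta\varphi(r)+\eta\varphi(\eta).
\]
For $\eta/2\le r\le1$, and with $\delta=1-r^2$, we have
\begin{equation}\label{eq:P}
P(r)=1-\delta^2+2\eta r-4p+O(pr^2),\qquad P'(r)=4r\delta+2\eta+O(p).
\end{equation}
So $P$ increases from $P(\eta)=0$ to $P(1)>1$. For $h\ge0$, let $r(h)\in(\eta,1)$ be the solution of $P(r)=e^{-qh}$, and set $g(h):=G(r(h))$.

\begin{prop}\label{prop:cost}
For all $h>0$,
\[
\log\tau_h=g(h)+O\big(\xi(h)\big)\qquad\text{and}\qquad b(\tau_h)=\frac{1+o(1)}{s(h)+2\eta}.
\]
Moreover, $t=\tau_h$ satisfies $1/3\le t\le p^{-1/2}$ and
\begin{equation}\label{eq:Wsize}
pt\big(1+\alpha(t)\big)\le W(t)\le(1+o(1))\,pt\big(1+\alpha(t)\big)=o(1).
\end{equation}
\end{prop}

We start with some properties of $g$. Define
\[
\theta(h):=s(h)^2\big(s(h)+\eta\big)^{-3/2}.
\]
This function is increasing and at most $1$, and $\theta(2h)\le4\theta(h)$.

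\begin{lemma}\label{lem:g}
The following hold for all $h>0$.
\begin{itemize}
\item[$(a)$] $g(h)=\frac12\max\{L-qh,0\}+O(1)$ and $g(h)=O(e^{-qh}/p)$.
\item[$(b)$] $|g'(h)|=O\big(p+\xi(h)\theta(h)\big)$. If $h\ge p^{-1/3}$ then $0<-g'(h)=O\big(\xi(h)\theta(h)\big)$, and if also $h\le2/p$ then $-g'(h)\asymp\theta(h)/h$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r=r(h)$, $\delta=1-r^2$ and $s=s(h)$. By~\eqref{eq:P}, and since $\eta(1-r)\le\eta\delta\le\sqrt\eta\,(\eta+\delta^2)$,
\begin{equation}\label{eq:delta}
\delta^2=s+2\eta r+O(p)=(1+o(1))(s+2\eta).
\end{equation}
It follows that $\eta\varphi(r)=o(1)$, that $P'(r)\asymp r\delta$, and that
\[
rG'(r)=1-\frac{\eta r(1+r^2)}{\delta^2}=\frac{s+O(\eta\delta)}{\delta^2}=O(1).
\]
Since $e^{-qh}=P(r)\asymp r(r-\eta)$, we have $r\asymp\eta+e^{-qh/2}$ and $r-\eta=O(e^{-qh}/\eta)$. This gives~$(a)$. Next,
\[
-g'(h)=\frac{qP(r)G'(r)}{P'(r)}=\Theta(p)\cdot\frac{P(r)}{r^2}\cdot\frac{s+O(\eta\delta)}{\delta^3}.
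\]
Here $P(r)/r^2$ is bounded, and is bounded away from zero if $h\le2/p$. Also $ps/\delta^3\asymp\xi(h)\theta(h)$ and $\eta\delta=O(\delta^3)$. If $h\ge p^{-1/3}$, then $\eta\delta=O(\eta\sqrt s+p^{3/4})=o(s)$. This gives~$(b)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
We evaluate all series at $t=\tau_h$, and set $s=s(h)$ and $\mu=pt(1+\alpha)$. Since $V=0$ and $\Phi=W$, equations~\eqref{eq:beta}--\eqref{eq:Phi} become
\begin{equation}\label{eq:plain}
\beta=pt\Big(1+Y+\frac\alpha{1-\beta}\Big),\qquad Y=\beta+ptW(1+\alpha+\beta),\qquad W=\frac Y{1-\beta}.
\end{equation}
In particular $\mu\le\beta\le Y\le W$. From $\alpha=tY\ge pt^2(1+\alpha)$ we get $t\le p^{-1/2}$. From $a\le1$ we get $\beta(1+\alpha)\le1/2$, and so $\mu^2=pt\mu(1+\alpha)\le\eta$.

As $\beta\le1/2$, the equations~\eqref{eq:plain} give in turn $W\le2Y$, $Y-\beta\le3\mu Y$, $Y\le1$ and $\beta\le2\mu$. Substituting these bounds shows that each of $\beta$, $Y$ and $W$ is $\mu(1+O(\mu))$, which proves~\eqref{eq:Wsize}. Substituting once more gives $\beta=\mu(1+\mu+O(\mu^2))$ and $Y=\mu(1+2\mu+O(\mu^2))$.

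Define $\rho>0$ by $\rho^2=\alpha/(1+\alpha)$, and let $d=1-\rho^2=1/(1+\alpha)$. Then $\rho^2=tYd=pt^2(1+2\mu+O(\mu^2))$, so
\begin{equation}\label{eq:t}
\mu=(1+O(\mu))\frac{\eta\rho}d,\qquad \log t=\log\frac\rho\eta-\mu+O(\mu^2)=G(\rho)+O(p/d^2).
\end{equation}
Multiplying the equation $a+sb=1$ by $d^2$, we obtain
\begin{equation}\label{eq:spine}
d^2=2\eta\rho+s-4psd^2+O\big(p\rho^2/d+p^2\big).
\end{equation}
If $\rho<\eta/2$, then the left-hand side is at least $1-p/2$ and the right-hand side is at most $1-3p+O(p^2)$, which is impossible. Hence $\rho\ge\eta/2$, and so $t\ge1/3$.

Since $p\rho^2/d=O(\eta\rho\mu)=o(\eta)$, we deduce from~\eqref{eq:spine}, just as in~\eqref{eq:delta}, that $d^2=(1+o(1))(s+2\eta)$. This gives the estimate for $b=d^{-2}+O(p)$. Equation~\eqref{eq:spine} also shows that $1-s=O(\rho^2)$, so $sd^2=1+O(\rho^2)$. Writing $r=r(h)$ and comparing with~\eqref{eq:P}, we conclude that
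\[
P(r)=1-s=P(\rho)+O(p\rho^2/d).
\]
For $u$ between $r$ and $\rho$ we have $1-u^2\asymp d$, by~\eqref{eq:delta}, and therefore $P'(u)=\Omega(ud)$ and $uG'(u)=O(1)$. Thus $r^2/\rho^2=1+O(p/d^2)$, and hence $G(\rho)=G(r)+O(p/d^2)$. As $p/d^2=O(\xi(h))$, the proposition follows from~\eqref{eq:t}.
\end{proof}

\begin{lemma}\label{lem:integral}
$\int_0^\infty g(h)\,dh=\Lambda(p)+O(L)$.
\end{lemma}

\begin{proof}
Let $z(r)=-\log P(r)$ and $r_0=r(0)$, and again write $\delta=1-r^2$. By~\eqref{eq:P}, $\delta_0:=1-r_0^2=\sqrt{2\eta}+O(\eta)$. Since $G(\eta)=0$, Fubini's theorem gives
\[
q\int_0^\infty g(h)\,dh=I_1-\eta I_2,\quad\text{where}\quad I_1=\int_\eta^{r_0}z\,\frac{dr}r\quad\text{and}\quad I_2=\int_\eta^{r_0}z\varphi'\,dr.
\]
Put $\kappa=\int_0^1dr/(2-r^2)=\log(1+\sqrt2)/\sqrt2$. We have
\[
z=-\log(2r^2)-\log\Big(1-\frac{r^2}2\Big)-\log\Big(1-\frac\eta r\Big)-\log\Big(1+\frac{2\eta}r\Big)-\log\Big(1+\frac{\eta r}{2-r^2}\Big).
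\]
Up to errors of $O(p)$, the integrals of these five terms against $dr/r$ over $[\eta,1]$ are
\[
\frac{(L-\log2)^2-(\log2)^2}4,\qquad\frac{\Li(1/2)}2,\qquad\frac{\pi^2}6-\eta,\qquad\Li(-2)+2\eta,\qquad-\kappa\eta.
\]
On $[r_0,1]$ we have $z=\delta^2-2\eta+O(\eta^{3/2})$, so $\int_{r_0}^1z\,dr/r=-\frac13(2\eta)^{3/2}+O(p)$. Using $\Li(1/2)=\pi^2/12-(\log2)^2/2$, we obtain
\[
I_1=\frac14\Big(\log\frac1{2p}\Big)^2+c_1+(1-\kappa)\eta+\frac13(2\eta)^{3/2}+O(p).
\]

For $I_2$, let $z_0=-\log(1-\delta^2)$ be the sum of the first two terms of $z$. The difference $z-(z_0-2\eta)$ is $O(|\log(1-\eta/r)|)$ for $r\le1/2$, and $O(\eta\delta+p)$ for $r\ge1/2$. Since $\varphi'=(1+r^2)/\delta^2$, this difference contributes $O(\eta L)$ to $I_2$. Integration by parts gives $\int_0^1z_0\varphi'\,dr=4\kappa$. The range $[0,\eta]$ contributes $O(\eta L)$ to this integral, and the range $[r_0,1]$, on which $z_0\varphi'=2+O(\delta)$, contributes $\sqrt{2\eta}+O(\eta)$. Finally, $2\eta\int_\eta^{r_0}\varphi'\,dr=\sqrt{2\eta}+O(\eta)$. Hence $I_2=4\kappa-2\sqrt{2\eta}+O(\eta L)$, and
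\[
I_1-\eta I_2=\frac14\Big(\log\frac1{2p}\Big)^2+c_1-(5\kappa-1)\eta+\frac43(2\eta)^{3/2}+O(pL).
\]
The lemma follows on multiplying by $1/q=1/p-1/2+O(p)$.
\end{proof}

We now fix the height that separates small droplets from large ones. For $h\le p^{-1/2}$ we have $\theta(h)\asymp p^{5/4}h^2$. By Lemma~\ref{lem:g}$(b)$, we may therefore choose an absolute constant $C_0$ such that $h_0:=\lceil C_0p^{-5/12}L^{1/3}\rceil$ satisfies
\begin{equation}\label{eq:h0}
h_0\theta(h_0)\asymp L\qquad\text{and}\qquad h_0\big(g(4h_0)-g(8h_0)\big)\ge20L.
\end{equation}
Note that $s(8h_0)=o(\eta)$.

\begin{lemma}\label{lem:conseq}
$(a)$ If $h_0\le m\le1/p$, then $\log(\tau_{m/2}/\tau_m)\asymp\log(\tau_m/\tau_{2m})\asymp\theta(m)$.

$(b)$ Suppose that $x_j=g(j')+O(\xi(j'))$ for each integer $j\ge0$, where $j'=j$ if $j>8h_0$ and $j'\in[h_0,8h_0]$ otherwise. Then $\sum_{j<h}x_j=\Lambda(p)+O(L)$ for $H\le h\le3H$, with or without the term $j=0$.
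\end{lemma}

\begin{proof}
Part $(a)$ follows from Proposition~\ref{prop:cost} and Lemma~\ref{lem:g}$(b)$, since $1/m=o(\theta(m))$ by~\eqref{eq:h0}. For $(b)$, note that $\sum_{j<h}\xi(j')=O(L)$. By Lemma~\ref{lem:g}, the total variation of $g$ is $O(ph_0+\theta(h_0))=O(L/h_0)$ on $[0,8h_0]$, and $O(L)$ on $[0,\infty)$. Hence the sum equals $\int_0^hg+O(L)$. Since $\int_H^\infty|g|=o(1)$, we are done by Lemma~\ref{lem:integral}.
\end{proof}

\section{The upper bound}\label{sec:upper}

The upper bound on $p_c$ will be deduced, at the end of this section, from the following estimate. Let $R=[-\ell,0]\times[-\ell,\ell]$.

\begin{prop}\label{prop:upper}
$\P_p\big(\{0\}\times[1,H]\subset[A\cap R]\big)\ge e^{-\Lambda(p)-O(L)}$.
\end{prop}

Let $\mathcal T$ be the set of histories $T$ with $H\le|T|\le2H$ and $i(T)\le8H/p$. We first bound their total weight from below, and then associate disjoint events with them.

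\begin{lemma}\label{lem:weight}
$\sum_{T\in\mathcal T}\omega(T)\lambda^{i(T)}\ge e^{-\Lambda(p)-O(L)}$.
\end{lemma}

\begin{proof}
Start from the history $\bullet$. Repeatedly form a new history by putting the current one between two wings, all of whose children are plain and supported. A step from height $h$ to height $h+k$ multiplies $\omega(T)\lambda^{i(T)}$ by a factor whose sum over all choices of wings is $K(h,k)$. The construction is determined by the resulting history $T$ and the starting leaf, so each $T$ arises at most $|T|$ times.

We turn $K$ into a Markov chain by tilting. Let $\hat h=\max\{h,h_0\}$, and set
\[
Z_h=F_h(\tau_{\hat h}),\qquad Q(h,k)=K(h,k)\,\tau_{\hat h}^k/Z_h.
\]
By~\eqref{eq:F} and Proposition~\ref{prop:cost}, $Z_h=1$ for $h\ge h_0$, and $1-o(1)\le Z_h\le1$ otherwise. Let $X_0=1$ and $X_{i+1}=X_i+k_i$, where $k_i$ is drawn from $Q(X_i,\cdot)$, and let $N$ be the first time at which $X_N\ge H$. Since $Q(h,0)=\lambda s(h)/Z_h\le1-p$, we have $\E N\le H/p$. For every trajectory,
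\begin{equation}\label{eq:tilt}
\prod_{i<N}K(X_i,k_i)=\prod_{i<N}\Big(Q(X_i,k_i)\,e^{-\Delta(X_i,k_i)}\Big)\prod_{j=1}^{X_N-1}\tau_{\hat\jmath}^{-1},
\end{equation}
where
\[
\Delta(h,k):=-\log Z_h+\sum_{j=h}^{h+k-1}\log\big(\tau_{\hat h}/\tau_{\hat\jmath}\big)\ge0.
\]
We compare $\Delta$ with the function
\[
c(h,k):=\begin{cases}L\min\{k/h_0,1\}&\text{if }h<h_0,\\ \min\{k/h,1\}&\text{if }h_0\le h\le1/p,\\ p\min\{k,1\}&\text{if }h>1/p.\end{cases}
\]
Along any trajectory, the three cases contribute at most $2L$, $2L+1$ and $pH$ to $\sum_{i<N}c(X_i,k_i)$; for the second we use $\min\{y,1\}\le2\log(1+y)$. So this sum is $O(L)$.

\begin{claim}
If $k$ has law $Q(h,\cdot)$, then $\E\Delta(h,k)=O\big(\E c(h,k)\big)$ and $\P(k>H)\le p^{10}$.
\end{claim}

\noindent\textbf{Case 1:} $h\le1/p$. Let $m=\hat h$, $\theta=\theta(m)$ and $\eps=s(m)/(s(m)+2\eta)$, and note that $m\theta\ge1$. The numbers $\theta_+=\log(\tau_{m/2}/\tau_m)$ and $\theta_-=\log(\tau_m/\tau_{2m})$ are both of order $\theta$, by Lemma~\ref{lem:conseq}. By~\eqref{eq:F} and Proposition~\ref{prop:cost}, we have $Z_h=1-O(\eps)$ and
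\begin{equation}\label{eq:mgf}
\E e^{\theta_+k}=F_h(\tau_{m/2})/Z_h=1+O(\eps).
\end{equation}
Since $\theta_+H/L\to\infty$, this bounds $\P(k>H)$ as required. Similarly,
\[
Z_h\,\E\big[1-e^{-\theta_-k}\big]=\big(s(2m)-s(h)\big)b(\tau_{2m})-\big(s(m)-s(h)\big)b(\tau_m)\asymp\eps.
\]
Indeed, $s(2m)-s(m)\asymp s(m)$, and either $h=m$ or both values of $b$ are $(1+o(1))/(2\eta)$. It follows that
\begin{equation}\label{eq:progress}
\eps=O\big(\E\min\{\theta k,1\}\big)=O(m\theta)\,\E\min\{k/m,1\}.
\end{equation}

By Lemma~\ref{lem:g}$(b)$ and the concavity of $s$, we have $|g'|=O\big((1+k/m)\theta/m\big)$ on $[m,m+k]$. Therefore
\[
\Delta(h,k)+\log Z_h\le k\log\frac{\tau_m}{\tau_{m+k}}=O\bigg(\frac{\theta k+(\theta k)^2+(\theta k)^3}{m\theta}\bigg)=O\bigg(\frac{e^{\theta_+k}-1}{m\theta}\bigg).
\]
By~\eqref{eq:mgf}, $\E\Delta(h,k)$ is $O(\eps/(m\theta))$ if $h\ge h_0$, and $O(\eps)$ if $h<h_0$. In the latter case $m\theta\asymp L$. In both cases the claim follows from~\eqref{eq:progress}.

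\smallskip
\noindent\textbf{Case 2:} $h>1/p$. Let $\tau=\tau_{1/(2p)}$ and $\gamma=\tau_h/\tau$. Then $\tau\asymp p^{-1/2}$, and $\gamma\le\tau_{1/p}/\tau$ is bounded away from $1$ by Lemma~\ref{lem:conseq}. Since $F_h(\tau)=O(1)$, we have $Q(h,k)=O(\gamma^k)$, which bounds $\P(k>H)$. Moreover $\Delta(h,k)$ vanishes for $k\le1$, and is always $O(pk^2)$, so $\E\Delta(h,k)=O(p\gamma^2)$. On the other hand, the wing $\circ\bullet$ shows that $Q(h,2)\ge s(h)p\tau_h^2=\Omega(\gamma^2)$. This proves the claim.

\smallskip
By the claim and the Markov property, $\E\sum_{i<N}\Delta(X_i,k_i)=O(L)$ and $\P(X_N>2H)\le p^{10}\,\E N=o(1)$. So with probability at least $1/2$ we have
\[
N\le8H/p,\qquad X_N\le2H\qquad\text{and}\qquad\sum_{i<N}\Delta(X_i,k_i)=O(L).
\]
These trajectories produce histories in $\mathcal T$. Summing~\eqref{eq:tilt} over them, and applying Lemma~\ref{lem:conseq}$(b)$, gives at least $e^{-\Lambda(p)-O(L)}$. The initial $\bullet$ and the overcounting cost a further factor of $p/(2H)=e^{-O(L)}$.
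\end{proof}

To isolate a history from its surroundings, we need to know that few sites outside $A$ are infected.

\begin{lemma}\label{lem:density}
Every site lies in $[A\cap R]$ with probability at most $p+O(p^2)$.
\end{lemma}

\begin{proof}
The closure under $\D$ is contained in the closure under the two-neighbour rule. For the latter rule, call a rectangle \emph{filled} if it is the closure of its intersection with $A$, and call the length of its longer side its \emph{size}. We use three standard facts~\cite{AL,Hol}:
\begin{itemize}
\item the closure of $A\cap R$ is a union of filled rectangles;
\item a filled rectangle of size at least $k$ contains one whose size is in $[k,3k]$;
\item a filled rectangle of size $k\ge2$ contains at least $j_k:=\max\{2,\lceil k/2\rceil\}$ sites of $A$.
\end{itemize}
A given rectangle of size $k\ge2$ is thus filled with probability at most $\binom{k^2}{j_k}p^{j_k}\le(6kp)^{j_k}$. With $k_0=\lceil p^{-1/2}\rceil$, the probability that a given site lies in $[A\cap R]\setminus A$ is therefore at most
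\[
\sum_{k=2}^{k_0}2k^3(6kp)^{j_k}+p^{-O(1)}(18k_0p)^{k_0/2}=O(p^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Place $T\in\mathcal T$ on $\{0\}\times[1,|T|]$. It has fewer than $\ell$ nodes, so $U=U(T)\subset R$. Let $\partial U$ be the set of sites outside $U$ that lie in $\{x\}\times I^{++}$ or in $\{x-1\}\times I^+$ for some node $\{x\}\times I$. The sets of the first kind contribute at most four sites per node. A set of the second kind contributes nothing more if the node is idle, and otherwise at most two more sites than the node has marks. Hence $|\partial U|\le4i(T)+7|T|$.

Let $A'=(A\cap R)\setminus U$. Let $E_T$ be the event that $T$ is satisfied, no site marked $\circ$ is in $A$, and $[A']\cap\partial U=\emptyset$. These three conditions are independent. Decreasing events are positively correlated, by Harris's inequality~\cite{Harris}, so Lemma~\ref{lem:density} gives
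\[
\P_p(E_T)\ge\omega(T)(1-p)^{|T|}\big(1-p-O(p^2)\big)^{4i(T)+7|T|}=\omega(T)\lambda^{i(T)}e^{-O(L)}.
\]

We claim that $[A\cap R]=U\cup[A']$ on $E_T$. Induction from the leaves shows that $U\subset[A\cap R]$, so we need only check that $U\cup[A']$ is closed. Suppose that a site $(x,y)$ outside this set has two of its three neighbours inside it. Then $x\le0$, and one of these neighbours is in $U$. The left neighbour is not in $U$, since the rows of a child are among those of its parent. Hence $y\in I^+\setminus I$ for some node $\{x\}\times I$. But then the other two neighbours both lie in $\partial U$, by Observation~\ref{obs:hist}, which is a contradiction.

Thus no site of $\partial U$ is infected, and it follows that $T$ is the history of the droplet of $[A\cap R]$ containing $(0,1)$. The events $E_T$ are therefore disjoint, and the proposition follows from Lemma~\ref{lem:weight}.
\end{proof}

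Let $\mathcal E$ be the event that every horizontal or vertical segment of $\ell$ sites in $\Z_n^2$ meets $A$. For a large constant $C$, let
\[
p_\pm:=p^*\pm\frac{C(p^*)^2}{\log(1/p^*)},\qquad\text{where }p^*=p^*(n).
\]
As $p^*\asymp(\log\log n)^2/\log n$, Theorem~\ref{thm:main} amounts to the inequalities $p_-\le p_c\le p_+$. Since $\Lambda'(p)=-(1+o(1))L^2/(4p^2)$, for $p=p_\pm$ and large $n$ we have
\begin{equation}\label{eq:pm}
\pm\big(2\log n-\Lambda(p)\big)\ge CL/5\qquad\text{and}\qquad\P_p(\mathcal E^c)\le2n^2e^{-1/p^2}=o(1).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We conclude much as in~\cite[Section~2]{BDMS17}. Let $p=p_+$. Consider the event that $\{0\}\times[1,H]\subset[A\cap R]$ and that $\{x\}\times[1,H]$ meets $A$ for every $1\le x\le\ell^2$. Since $\ell^2(1-p)^H=o(1)$, it has probability at least $e^{-\Lambda(p)-O(L)}$. The torus contains at least $p^{10}n^2$ disjoint translates of the rectangle on which this event depends. If $C$ is large, then by~\eqref{eq:pm}, with high probability both $\mathcal E$ and some translate of the event occur.

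In that case, after translating, $[0,\ell^2]\times[1,H]$ is infected. By $\mathcal E$ and induction on $j\le\ell$, row $H+j$ is infected from column $j\ell$ to column $\ell^2$. So column $\ell^2$ contains $\ell$ consecutive infected sites. By $\mathcal E$ again, they infect a horizontal band around the torus, and then each further row in turn.
\end{proof}

\section{Small droplets}\label{sec:small}

For the lower bound we must allow arbitrary children in the wings, rather than only plain and supported ones. In this section we show that, for children of height at most $h_0$, a slight decrease of $t$ pays for this.

Fix $m\ge4h_0$, and write $\tau=\tau_m$ and $\xi=\xi(m)$, so that $\xi=o(1)$. A subscript $*$ denotes the value of a series at $(\tau,W(\tau),0)$. Thus $W_*=W(\tau)$ and $a_*+s(m)b_*=1$.

\begin{lemma}\label{lem:stable}
If $t\le\tau e^{-50\xi}$, $W\le W_*$ and $V\le20\xi p\tau$, then at $(t,W,V)$ we have
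\[
Y\le Y_*,\qquad a\le a_*,\qquad b\le b_*\qquad\text{and}\qquad\Phi\le(1-\xi)W_*.
\]
\end{lemma}

\begin{lemma}\label{lem:small}
If $t\le\tau e^{-50\xi}$, then
\[
\sum_{|T|\le h_0}\omega(T)t^{|T|}\le(1-\xi)W_*\qquad\text{and}\qquad\sum_{|T|\le h_0}s(|T|)\,\omega(T)t^{|T|}\le16\xi p\tau.
\]
\end{lemma}

By monotonicity, we may take $t=\tau e^{-50\xi}$ in both proofs.

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Since $p\tau^2\le1$, we have $tV\le20\xi$. Set $\nu=e^{-50\xi}(1+20\xi)\le1-21\xi$. Comparing~\eqref{eq:beta} and~\eqref{eq:Y} at $(t,W,V)$ with the same equations at $(\tau,W_*,0)$, we see that $\Psi(\beta_*,Y_*)\le\nu\cdot(\beta_*,Y_*)$. By~\eqref{eq:super}, $\beta\le\nu\beta_*$ and $Y\le\nu Y_*$, and the first three bounds follow. By~\eqref{eq:Phi} and~\eqref{eq:Wsize},
\[
\Phi\le\nu(Y_*+W_*\beta_*)+20\xi p\tau(1+\alpha_*)\le(\nu+20\xi)W_*\le(1-\xi)W_*.\qedhere
\]
\end{proof}

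\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $W_j$ and $V_j$ be the two sums in the statement, restricted to the finitely many histories that occupy at most $j$ columns. Let $M_j$ be the sum of $|T|\,\omega(T)t^{|T|}$ over the same histories. We prove by induction that
\[
W_j\le(1-\xi)W_*\qquad\text{and}\qquad M_j\le8p\tau/s(m).
\]
This suffices, because the second bound implies that $V_j\le pM_j\le16\xi p\tau$.

Both sums are empty when $j=0$. If the bounds hold for $j$, then Lemma~\ref{lem:stable} applies at $(t,W_j,V_j)$, and $W_{j+1}\le\Phi\le(1-\xi)W_*$. The height of a history is the number of marks in its root plus the heights of its children, so
\[
M_{j+1}\le t\,\partial_t\Phi+\big(\partial_W\Phi+s(h_0)\,\partial_V\Phi\big)M_j.
\]
By~\eqref{eq:deriv}, \eqref{eq:Wsize} and the bound $t\le1/(p\tau)$, the first term is at most $3W_*^2/(p\tau)\le4p\tau b_*$. Since $s(h_0)\le s(m)/3$, the coefficient of $M_j$ is at most $a_*+s(m)b_*/2=1-s(m)b_*/2$. Hence $M_{j+1}\le8p\tau/s(m)$.
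\end{proof}

\section{Large droplets, and the proof of Theorem~\ref{thm:main}}\label{sec:large}

The \emph{spine} of a history $T$ is the path from the root to a leaf that always moves to a child of greatest height, choosing the first in case of a tie. Let $i_0(T)$ be the number of idle nodes on the spine, and define
\[
w(h):=\sum_{|T|=h}\omega(T)(1-p)^{2i(T)+2i_0(T)},\qquad\bar w(h):=\sum_{|T|=h}\omega(T)(1-p)^{2i(T)}.
\]
In $w$, an idle node on the spine has the full factor $\lambda$, for the two uninfected sites at each of its ends. Other idle nodes are charged for only one end, since neighbouring nodes may share these sites. The main estimate of this section is the following.

\begin{prop}\label{prop:lower}
If $H\le h\le3H$, then $w(h)\le e^{-\Lambda(p)+O(L)}$.
\end{prop}

We need one comparison before the proof.

\begin{lemma}\label{lem:compare}
The sums $w(m)$ and $\bar w(m)$ are finite, and $\bar w(m)\le\min\{2,1+2pe^{qm}\}^m\,w(m)$.
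\end{lemma}

\begin{proof}
There are finitely many histories of height $m$ with no idle nodes. Every history of height $m$ arises uniquely from one of them, by inserting a chain of zero or more idle nodes as the immediate ancestors of each node $J$. Let $s=s(|J|)$ and $\sigma=(1-p)^2$. Summing over the length of this chain gives a factor $1/(1-\sigma s)$, except that in $w(m)$ the factor is $1/(1-\sigma^2s)$ when $J$ is on the spine. There are at most $m$ such nodes, and
\[
\frac{1-\sigma^2s}{1-\sigma s}\le1+\frac{1-\sigma}{\max\{1-\sigma,1-s\}}\le\min\{2,1+2pe^{qm}\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $j'=4h_0$ for $0\le j\le h_0$, and $j'=\max\{j,8h_0\}$ for $j>h_0$. By Proposition~\ref{prop:cost}, there is an absolute constant $C_1>0$ such that
\[
t_j:=\exp\big(g(j')-C_1\xi(j')\big)\le\tau_{j'}\,e^{-50\xi(j')}
\]
for all $j$. By Lemma~\ref{lem:g}$(b)$ and~\eqref{eq:h0}, the function $g-C_1\xi$ is decreasing on $[h_0,\infty)$, so the sequence $t_j$ is non-increasing. Set $\psi(h)=\prod_{j=0}^{h-1}t_j$. By Lemma~\ref{lem:conseq}$(b)$, it is enough to prove that
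\begin{equation}\label{eq:ih}
w(h)\psi(h)\le1/p\qquad\text{for }1\le h\le3H.
\end{equation}

Let $\bar K(h,k)$ be the coefficient of $t^k$ in $a+s(h)b$ after the substitution
\begin{equation}\label{eq:subs}
W=\sum_{m\le h}\bar w(m)t^m,\qquad V=\sum_{m\le h}s(m)\bar w(m)t^m.
\end{equation}
In particular $\bar K(h,0)=\lambda s(h)$. A history either has no children, or consists of its child on the spine together with two wings whose children are no taller. Writing $w_0(j)$ for the total weight of the childless histories of height $j$, we therefore have
\begin{equation}\label{eq:rec}
w(j)\le w_0(j)+\sum_{h=1}^jw(h)\bar K(h,j-h).
\end{equation}

\begin{claim}
If $h\le3H$ and~\eqref{eq:ih} holds for all heights up to $h$, then $\sum_k\bar K(h,k)t_h^k\le1$.
\end{claim}

To prove the claim, we show that children taller than $h_0$ are negligible. For $h_0<m\le h$, the hypothesis gives
\begin{equation}\label{eq:big}
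\bar w(m)t_h^m\le\frac1p\cdot\frac{\bar w(m)}{w(m)}\cdot\prod_{j<m}\frac{t_m}{t_j},
\end{equation}
and each factor of the product is at most $1$.

Suppose first that $qm\le\frac12\log L$. Then $\bar w(m)/w(m)\le\exp(\sqrt L\log L)\le1/p$, by Lemma~\ref{lem:compare}. By~\eqref{eq:h0}, the factors with $j<h_0$ have product at most $e^{-20L+O(1)}\le p^{19}$. So~\eqref{eq:big} is at most $p^{17}$.

Suppose instead that $qm>\frac12\log L$. For $j\le m/50$ we have $qj\le L/2$, and Lemma~\ref{lem:g}$(a)$ gives
\[
\log(t_j/t_m)\ge\tfrac14\min\{qm,L\}-O(1),
\]
which tends to infinity. The product in~\eqref{eq:big} is then at most $4^{-m}$. By Lemma~\ref{lem:compare}, \eqref{eq:big} is at most $2^{-m}/p\le p^{17}$.

At $t=t_h$, the terms with $m>h_0$ therefore contribute at most $p^{15}$ to each sum in~\eqref{eq:subs}. We bound the other terms by Lemma~\ref{lem:small}, with $\tau=\tau_{h'}$ and $\xi=\xi(h')$. Since $\xi W_*\ge\xi p\tau\ge p^2/3$, we obtain $W\le W_*$ and $V\le20\xi p\tau$. Lemma~\ref{lem:stable} now gives $a+s(h)b\le a_*+s(h')b_*=1$, which proves the claim.

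Finally, let $1\le N\le3H$ and assume~\eqref{eq:ih} for all $h<N$. Multiply~\eqref{eq:rec} by $\psi(j)$ and sum over $j\le N$. Using $\psi(h+k)\le\psi(h)t_h^k$ and the claim, we get
\[
\sum_{j\le N}w(j)\psi(j)\le\sum_jw_0(j)t_0^j+\sum_{h<N}w(h)\psi(h)+\lambda w(N)\psi(N).
\]
Childless histories are plain, so the first sum on the right is at most $W(\tau_{4h_0})\le1$. Hence $w(N)\psi(N)\le1/(1-\lambda)\le1/p$, and~\eqref{eq:ih} follows by induction.
\end{proof}

It remains to find a suitable history in a percolating set. Given $A\subset\Z_n^2$, let $\tilde A\subset\Z^2$ be its periodic lift.

\begin{lemma}\label{lem:witness}
If $A$ percolates and $\mathcal E$ holds, then $\tilde A$ satisfies a placed history $T$ with $H\le|T|\le3H$ that occupies at most $3H\ell$ columns, and such that $\tilde A$ is disjoint from $\{x\}\times(I^{++}\setminus I)$ for every idle node $\{x\}\times I$.
\end{lemma}

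\begin{proof}
We have $[\tilde A]=\Z^2$, and each site is infected by a finite subset of $\tilde A$. So we may delete all sites of $\tilde A$ sufficiently far to the left, and still have a droplet of height at least $H$, possibly infinite, in the closure. Take such a droplet in the leftmost possible column. Its word is defined just as for a finite droplet, and its children have height less than $H$.

Choose $H$ consecutive rows of the droplet, and keep the letters that meet them. At each end, if the outermost letter is $\circ$, add the next letter. Then, if the outermost letter is a child and the next letter is $\bullet$, add that too. This adds at most $H$ rows at each end, and every supported child remains supported. The result is a satisfied history $T$ with $H\le|T|\le3H$, whose root is not idle.

Every other node is a droplet, so the two sites beyond each of its ends are not in $\tilde A$. By $\mathcal E$, a chain of idle nodes therefore has length less than $\ell$. There are at most $3H$ non-idle nodes, so $T$ occupies at most $3H\ell$ columns.
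\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the lower bound remains, so let $p=p_-$. Fix a placed history $T$ with the dimensions given in Lemma~\ref{lem:witness}. Since $n$ is much larger than $H\ell$, the sites involved are distinct in the torus.

Let $y_0$ be a row of the leaf at the end of the spine. The nodes that meet row $y_0$ are exactly those of the spine. Assign to an idle node the two sites just above it if it lies above $y_0$, the two sites just below it if it lies below $y_0$, and all four if it is on the spine. No gap between consecutive nodes of a column is used from both sides. By Observation~\ref{obs:hist}, the assigned sites are therefore distinct and lie outside $U(T)$. So $T$ has the properties in Lemma~\ref{lem:witness} with probability at most $\omega(T)(1-p)^{2i(T)+2i_0(T)}$.

Each history has $n^2$ placements modulo $n$. By Proposition~\ref{prop:lower} and~\eqref{eq:pm},
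\[
\P_p\big([A]=\Z_n^2\big)\le\P_p(\mathcal E^c)+n^2\sum_{h=H}^{3H}w(h)\le o(1)+e^{-CL/5+O(L)},
\]
and this tends to zero if $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We invert by iteration, as in~\cite{DEH}. Let $p=p_c(\Z_n^2,\D)$ and $y=\log(1/(2p))$. Theorem~\ref{thm:main} gives $8p\log n=y^2+4c_1+o(1)$, and taking logarithms gives $y=u-2\log(y/2)+O(y^{-2})$. Hence $y=u-2v+O(v/u)$. Substituting this back, we get $y=u-2v+4v/u+O(v^2/u^2)$. Thus $y^2=(u-2v)^2+8v+o(1)$.
\end{proof}

\section{Further discussion and open problems}\label{sec:open}

\subsection{The polynomial factor}

Our estimates lose a bounded factor on each dyadic range of heights between $h_0$ and $1/p$, and on each later block of $1/p$ rows. They also lose a polynomial factor below $h_0$, which is roughly $p^{-5/12}$. Finding the next term by this method would require a finer analysis in all three ranges.

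\begin{problem}
Let $p=p_c(\Z_n^2,\D)$. Does $\big(2\log n-\Lambda(p)\big)/\log(1/p)$ converge as $n\to\infty$, and if so, to what?
\end{problem}

\subsection{Other unbalanced models}

Drift is what makes our enumeration possible: each column is determined by its own initial sites and by the column to its left. The anisotropic model of~\cite{DE,DEH} has no such ordering of its columns, so the argument does not apply to it.

\begin{problem}
Determine the critical length of the anisotropic model up to a polynomial factor.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AL} M.~Aizenman and J.L.~Lebowitz, \emph{Metastability effects in bootstrap percolation}, J. Phys. A \textbf{21} (1988), 3801--3813.

\bibitem{BDMS17} B.~Bollob\'as, H.~Duminil-Copin, R.~Morris and P.~Smith, \emph{The sharp threshold for the Duarte model}, Ann. Probab. \textbf{45} (2017), 4222--4272.

\bibitem{BDMS23} B.~Bollob\'as, H.~Duminil-Copin, R.~Morris and P.~Smith, \emph{Universality for two-dimensional critical cellular automata}, Proc. Lond. Math. Soc. \textbf{126} (2023), 620--703.

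\bibitem{Duarte} J.A.M.S.~Duarte, \emph{Simulation of a cellular automat with an oriented bootstrap rule}, Phys. A \textbf{157} (1989), 1075--1079.

\bibitem{DE} H.~Duminil-Copin and A.C.D.~van Enter, \emph{Sharp metastability threshold for an anisotropic bootstrap percolation model}, Ann. Probab. \textbf{41} (2013), 1218--1242.

\bibitem{DEH} H.~Duminil-Copin, A.C.D.~van Enter and T.~Hulshof, \emph{Higher order corrections for anisotropic bootstrap percolation}, Probab. Theory Related Fields \textbf{172} (2018), 191--243.

\bibitem{GH} J.~Gravner and A.E.~Holroyd, \emph{Slow convergence in bootstrap percolation}, Ann. Appl. Probab. \textbf{18} (2008), 909--928.

\bibitem{Harris} T.E.~Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{HM} I.~Hartarsky and R.~Morris, \emph{The second term for two-neighbour bootstrap percolation in two dimensions}, Trans. Amer. Math. Soc. \textbf{372} (2019), 6465--6505.

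\bibitem{HT} I.~Hartarsky and A.~Teixeira, \emph{Bootstrap percolation is local}, arXiv:2404.07903.

\bibitem{Hol} A.E.~Holroyd, \emph{Sharp metastability threshold for two-dimensional bootstrap percolation}, Probab. Theory Related Fields \textbf{125} (2003), 195--224.

\bibitem{MMT} L.~Mar\^ech\'e, F.~Martinelli and C.~Toninelli, \emph{Exact asymptotics for Duarte and supercritical rooted kinetically constrained models}, Ann. Probab. \textbf{48} (2020), 317--342.

\bibitem{Mount} T.S.~Mountford, \emph{Critical length for semi-oriented bootstrap percolation}, Stochastic Process. Appl. \textbf{56} (1995), 185--205.

\bibitem{Sch} R.H.~Schonmann, \emph{Critical points of two-dimensional bootstrap percolation-like cellular automata}, J. Stat. Phys. \textbf{58} (1990), 1239--1244.

\end{thebibliography}

\end{document}
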